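\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Construction of Symmetric\\
Minimal Surfaces with Catenoid Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short existence proofs for the positive-genus minimal surfaces of
Berglund and Rossman, which have one catenoid end for each vertex of a
regular polygon or Platonic solid. For polygons the Weierstrass data are
explicit. In general, the Gauss map is the Riemann map onto a slit quadrant,
and the length of the slit closes the only period. The proofs use nothing
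beyond the Weierstrass representation and classical function theory.
\end{abstract}

\section{Introduction}

Jorge and Meeks \cite{JoMe} found minimal surfaces of genus zero whose
catenoid ends are arranged like the vertices of a regular polygon, and Xu
\cite{Xu} found analogues for the Platonic solids. Berglund and Rossman
\cite{BeRo} showed that handles can be added to these surfaces with no loss
of symmetry. They solve a Plateau problem for an unbounded contour by
exhaustion, with the genus-zero surfaces as barriers. They then bound the
total curvature of the solution, identify its end, prove its uniqueness, and
control the period of its conjugate by comparison with a helicoid. Genus one
was later studied in much greater generality by Mazet \cite{Ma}, using the
minimal surface equation, and by Kato and Muroya (\cite{KaMu1},
\cite{KaMu2}), using elliptic functions. For the Platonic surfaces of
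positive genus we know of no proof other than the original one.

Here we prescribe the Weierstrass data instead. Regularity, finite total
curvature and the type of the ends then come from counting zeros and poles.
There is no Plateau problem to solve, and no previously known minimal surface
is needed. We obtain both main results of \cite{BeRo}:

\begin{enumerate}
\item[1)] For every $n\ge3$ there is a minimal surface of genus 1 with $n$
catenoid ends and the full symmetry of the Jorge--Meeks $n$-oid
(Theorem \ref{noid}).
\item[2)] For every Platonic solid, with $v$ vertices and $f$ faces, there is
a minimal surface of genus $f-1$ with $v$ catenoid ends and the symmetry
group of the solid (Theorem \ref{platonic}).
\end{enumerate}

Section 3 proves the first result by a one-page computation. Section 4 is
independent of it and proves both results at once.

We take from \cite{BeRo} the shape of the fundamental piece and the plan of
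closing its one period by the intermediate value theorem. Elliptic data for
the genus-1 surfaces fall within the theory of \cite{KaMu1}, and theta
quotients are a standard way to write such data (see, for example,
\cite{Yo}), so what Section 3 contributes is a short verification.
Recovering a minimal surface from a conformal map onto its spherical image
is an idea of Riemann, Weierstrass and Schwarz; see \cite{Ka} for the modern
use of symmetry in such constructions. The point of Section 4 is that this
map never has to be computed.

\section{Tools}

We collect the standard facts that will be used.

\subsection{The Weierstrass Representation}

Let $g$ be a nonconstant meromorphic function and $\eta$ a meromorphic 1-form
on a compact Riemann surface $\Sigma$. Put
\[
\Phi=\bigl(1-g^2,\ i(1+g^2),\ 2g\bigr)\,\eta ,\qquad
N=\frac{(2\Re g,\ 2\Im g,\ |g|^2-1)}{|g|^2+1},\qquad Q=\eta\,dg .
\]
We identify $\C\cup\{\infty\}$ with the unit sphere by the formula for $N$.
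Direct computation gives
\begin{equation}\label{hopf}
\langle \Re\Phi,N\rangle=0,\qquad \langle \Re\Phi,dN\rangle=2\Re Q ,
\end{equation}
so $N$ and $\Re Q$ determine $\Re\Phi$.

\begin{lemma}\label{weier}
Suppose that $\Phi$ has no zeros, that its poles are double, and that $g$ has
local degree one at each of them. If $\Re\Phi=dX$ on the complement of the
poles, then $X$ is a complete minimal immersion of finite total curvature
with Gauss map $N$, and each pole is an embedded catenoid end.
\end{lemma}

\begin{proof}
All but the last assertion is the Weierstrass representation \cite{Os}.
Rotate so that $g=0$ at a given pole, and write
$\eta=(cg^{-2}+c'g^{-1}+\cdots)\,dg$ with $c\ne0$. Since $X$ is single-valued,
$c'=0$ and $c$ is real. Up to a translation,
$X_1+iX_2=-c/\bar g+O(|g|)$ and $X_3=2c\log|g|+O(|g|)$, with smooth error
terms. So the end is a graph asymptotic to a half-catenoid.
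\end{proof}

\begin{lemma}\label{full}
Let $G\subset O(3)$ be the symmetry group of a regular polygon or Platonic
solid centered at $0$. If $G$ preserves a surface as in Lemma \ref{weier} and
permutes its ends as it permutes the vertices, then $G$ is the full symmetry
group of the surface.
\end{lemma}

\begin{proof}
The half-catenoid belonging to a vertex $V$ is invariant under a nontrivial
rotation about the line $\R V$, so this line is its axis. After replacing $X$
by $-X$ if necessary, each half-catenoid opens in the direction of its vertex.
A symmetry of the surface permutes the half-catenoids. Hence it fixes $0$,
the only common point of their axes, and permutes the vertices.
\end{proof}

\subsection{Results from Function Theory}

A conformal map between simply connected domains bounded by finitely many
circular arcs extends to a homeomorphism of the closures, provided the two
banks of a slit are counted separately \cite[Chapter 2]{Po}. By Schwarz
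reflection it continues analytically across the sides. Suppose that at a
boundary point $z_0$ it takes an angle $\beta$ to an angle $\beta'$, each
formed by arcs of one circle or of two crossing circles. Then reflection also
shows that, after a M\"obius transformation which straightens the image
corner and moves it to $0$, the map is $(z-z_0)^{\beta'/\beta}$ times a
nonvanishing holomorphic function.

By the {\em Riemann map} of a simply connected domain $W\subsetneq\C$
containing $0$ we mean the conformal map $g$ of the unit disk onto $W$ with
$g(0)=0$ and $g'(0)>0$. The next two theorems are due to Carath\'eodory
\cite[Theorem 1.8]{Po} and Lindel\"of \cite[Theorem 3.6.9]{Ra}.

\begin{theorem}\label{kernel}
Let $W_k$ and $W$ be such domains. Suppose that every point of $W$ has a
neighborhood contained in $W_k$ for all large $k$, and that every point of
$\partial W$ is a limit of points $w_k\in\partial W_k$. Then the Riemann maps
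of the $W_k$ converge locally uniformly to that of $W$.
\end{theorem}

\begin{theorem}\label{max}
Let $u$ be subharmonic and bounded above on such a domain. If
$\limsup u\le0$ at all but finitely many boundary points, then $u\le0$.
\end{theorem}

\section{The $n$-oid with One Handle}

The Jorge--Meeks $n$-oid has $n$ catenoid ends, whose limiting normals are
the vertices of a regular $n$-gon. Its symmetry group is that of the $n$-gon
in $\R^3$, namely $D_n\times\Z_2$.

\begin{theorem}\label{noid}
For every $n\ge3$ there is a complete immersed minimal surface of genus 1 and
finite total curvature with $n$ ends, all of them embedded catenoid ends,
which has the same limiting normals and the same symmetry group as the
Jorge--Meeks $n$-oid.
\end{theorem}

\begin{proof}
For $t>0$ let $\theta_1(z)$ and $\theta_4(z)$ be Jacobi's theta functions with
argument $\pi z$ and nome $e^{-\pi t}$. We recall their properties from
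\cite[Chapter 21]{WW}. They are entire and real on $\R$, with $\theta_1$ odd
and $\theta_4$ even. Their zeros are simple and form the sets
$\Lambda=\Z+it\Z$ and $\Lambda+it/2$, respectively. Under $z\mapsto z+1$ they
are multiplied by $-1$ and $1$, and under $z\mapsto z+it$ both are multiplied
by $-e^{\pi t-2\pi iz}$. Moreover
\begin{equation}\label{theta}
\theta_4(z)=\sum_{k\in\Z}(-1)^ke^{-\pi tk^2+2\pi ikz}
=t^{-1/2}\sum_{k\in\Z}e^{-\pi(z-k-1/2)^2/t},
\end{equation}
and Jacobi's product shows that $\theta_4>0$ and $\theta_4'>0$ on
$(0,\frac12)$.

Let $a=\frac1{2n}$ and set
\[
g=\frac{\theta_4(z-a)}{\theta_4(z+a)},\qquad
\eta=\frac{\theta_4(z+a)^2}{\theta_1(z)^2}\,dz .
\]
These have period $1$, and $z\mapsto z+it$ multiplies them by $e^{2\pi i/n}$
and $e^{-2\pi i/n}$. So they are defined on the torus $\Sigma=\C/(\Z+nit\Z)$.
The forms $\eta$ and $g^2\eta$ have no common zero, so $\Phi$ has no zeros.
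Its poles are the $n$ points $kit$, and they are double. There
$g=e^{2\pi ik/n}$ and $g'/g=-2\theta_4'(a)/\theta_4(a)\ne0$.

As a form with values in $\C\times\R$, we have
$\Re\Phi=(\bar\eta-g^2\eta,\ 2\Re g\eta)$. Hence the maps
\begin{equation}\label{maps}
z\mapsto z+it,\qquad z\mapsto\bar z,\qquad z\mapsto-\bar z
\end{equation}
act on $\Re\Phi$ as the rotation by $2\pi/n$ about the $x_3$-axis, the
reflection in $\{x_2=0\}$, and the reflection in $\{x_3=0\}$.

These symmetries remove all periods but one. The last two maps reverse a small
circle about $0$, so its period is normal to both planes and therefore zero.
By rotation no pole has a period, and periods depend only on homology classes
in $\Sigma$. The first map fixes these classes, so every period is vertical.
The cycle $\Re z=\frac12$ is fixed pointwise by the third map, so its period
is also horizontal, and vanishes. Only the vertical period of the cycle
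$\Im z=\frac t2$ remains.

Write $g\eta=w(z)\,dz$ and $\psi=(\log\theta_4)''$. Both $w(z+it/2)$ and
$\psi(z)$ are $\Lambda$-periodic, and modulo $\Lambda$ the only pole of each
is a double pole at $it/2$. The first vanishes at $z=a$. So
$w(z+it/2)=C(\psi(z)-\psi(a))$ for a constant $C$. Since
$\theta_4'/\theta_4$ has period $1$,
\[
\int_0^1w(x+it/2)\,dx=-C\,\psi(a).
\]
The two series in (\ref{theta}) give, respectively,
\[
e^{\pi t}\psi(a)\to8\pi^2\cos\frac\pi n>0\quad(t\to\infty),\qquad
t\,\psi(a)\to-2\pi\quad(t\to0).
\]
Thus $\psi(a)=0$ for some $t$. For this $t$ we have $\Re\Phi=dX$, and
Lemma \ref{weier} applies. Translate $X$ to have mean zero on one orbit of the
finite group generated by (\ref{maps}). The surface is then invariant under
$D_n\times\Z_2$, which is its full symmetry group by Lemma \ref{full}.
\end{proof}

\section{The Platonic Surfaces with Handles}

For the Platonic solids we do without a formula for the Gauss map, and
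describe its image instead.

\begin{theorem}\label{platonic}
Let $G$ be the symmetry group of a Platonic solid with $v$ vertices and $f$
faces. There is a complete immersed minimal surface of genus $f-1$ and finite
total curvature with $v$ ends, all of them embedded catenoid ends, whose
symmetry group is $G$. The five cases are:
\begin{enumerate}
\item[1)] the tetrahedron: genus 3 and 4 ends;
\item[2)] the cube: genus 5 and 8 ends;
\item[3)] the octahedron: genus 7 and 6 ends;
\item[4)] the dodecahedron: genus 11 and 20 ends;
\item[5)] the icosahedron: genus 19 and 12 ends.
\end{enumerate}
\end{theorem}

\begin{proof}
We define $g$ and $Q$ on a quarter disk, depending on a parameter
$s\in[0,1]$. We show that for $0<s<1$ they extend by reflection to the
required surface, provided one real number $P(s)$ vanishes. Finally we show
that $P$ changes sign.

\medskip\noindent{\em The data.}
Let the faces be $p$-gons, with $q$ at each vertex. Let $V,E,F$ be the unit
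vectors toward a vertex, the midpoint of an edge at that vertex, and the
center of a face at that edge. The spherical triangle $VEF$ has angles
$\frac\pi q,\frac\pi2,\frac\pi p$, and the reflections in the planes
$\Pi_{VE},\Pi_{EF},\Pi_{VF}$ of its sides generate $G$. Since the side lengths
satisfy $VE<\frac\pi2$ and $EF\le\frac\pi2$, we can choose orthonormal
coordinates in which, stereographically,
\[
E=0,\qquad V=-1/b,\qquad F=i\varphi,\qquad\mbox{with } b>1
\mbox{ and } 0<\varphi\le1 .
\]
Then $\Pi_{VE}=\{x_2=0\}$, and $b$ is the antipode of $V$. Let $\sigma(s)$,
$0\le s\le1$, parametrize the shorter great circle arc from $b$ to $F$. It
lies in $\Pi_{VF}$, and it cuts from the first quadrant a triangle with
vertices $0,b,F$ and angles $\frac\pi2,\frac\pi q,\pi-\frac\pi p$.

Let $K_s$ be the union of $\sigma([0,s])$ and its three images under
reflection in the real and imaginary axes. Put
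$W_0=\C\setminus\{x\in\R:|x|\ge b\}$, and let $W_s$ be the component of
$W_0\setminus K_s$ containing $0$. For $s<1$ this is $W_0$ with four slits,
while $W_1$ is the inside of the closed curve $K_1$. Each $W_s$ is simply
connected. Let $g=g_s$ be its Riemann map.

By uniqueness, $g$ commutes with the reflections in both axes. So it maps the
quarter disk $\Delta=\{|z|\le1,\ \Re z\ge0,\ \Im z\ge0\}$ onto the first
quadrant slit along $\sigma([0,s])$, or onto the triangle if $s=1$, and
$g(1)=b$. For $0<s<1$, as $z$ runs along the unit circle from $1$ to $i$, the
point $g(z)$ runs up the slit, reaches the tip at some $z=e^{i\tau}$, returns
to $b$ at some $z=e^{i\delta}$, and follows the real axis to $\infty$. Here
$0<\tau<\delta<\frac\pi2$. We set $\tau=\delta=0$ for $s=0$ and
$\tau=\delta=\frac\pi2$ for $s=1$. Define
\begin{equation}\label{Q}
Q=R(z)\,dz^2=\frac{1-2z^2\cos2\tau+z^4}{1-2z^2\cos2\delta+z^4}\,
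\frac{dz^2}{(1-z^2)^2},\qquad \eta=\frac{Q}{dg}.
\end{equation}
The quadratic differential $Q$ is real along $\partial\Delta$.

\medskip\noindent{\em The closed surface.}
Let $0<s<1$. The points $0,1,e^{i\delta},i$ divide $\partial\Delta$ into
consecutive sides $\alpha_1=[0,1]$, $\alpha_2$, $\alpha_3$, $\alpha_4=[i,0]$.
The map $N$ takes them into $\Pi_{VE},\Pi_{VF},\Pi_{VE},\Pi_{EF}$,
respectively. We call these planes the mirrors of the sides, and write
$\rho_j$ for the reflection in the mirror of $\alpha_j$.

Form a closed connected surface $\Sigma$ from $G\times\Delta$ by identifying
$(\gamma,z)$ with $(\gamma\rho_j,z)$ for $z\in\alpha_j$. Use $z$ as a complex
coordinate where $\det\gamma=1$, and $\bar z$ where $\det\gamma=-1$. This
complex structure extends across the sides by reflection, and across the
corners by taking powers. Put $N(\gamma,z)=\gamma N(z)$, and give each copy of
$\Delta$ the differential $Q$ or $\bar Q$ according to the sign of
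$\det\gamma$. By Schwarz reflection, $g$ and $Q$ become meromorphic on
$\Sigma$.

The local degree of $g$ is one and the order of $Q$ is zero, except as shown
in the following table.
\[
\begin{array}{l|cccc}
\mbox{point of }\Delta & 0,\ i & 1 & e^{i\tau} & e^{i\delta}\\ \hline
\mbox{copies of $\Delta$ meeting there} & 4 & 2q & 2 & 2q\\
\mbox{angle of }\Delta & \pi/2 & \pi/2 & \pi & \pi\\
\mbox{angle of }g(\Delta) & \pi/2 & \pi/q & 2\pi & \pi-\pi/q\\
\mbox{order of $Q$ in }z & 0 & -2 & 1 & -1\\ \hline
\mbox{local degree of $g$ on }\Sigma & 1 & 1 & 2 & q-1\\
\mbox{order of $Q$ on }\Sigma & 0 & -2 & 1 & q-2
\end{array}
\]
Indeed, the local degree is the sum of the image angles divided by $2\pi$.
If the angles of the copies of $\Delta$ sum to $2\pi\kappa$, then order $k$ in
$z$ becomes order $\kappa(k+2)-2$ on $\Sigma$.

Away from the $|G|/2q=v$ points over $z=1$, the order of $Q$ thus equals the
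branching order of $g$, and so $\Phi$ has neither zeros nor poles. At those
$v$ points $\Phi$ has double poles and $g$ has local degree one. The solid has
$|G|/4$ edges, so Euler's formula gives
\[
\chi(\Sigma)=|G|\Bigl(1-2+\frac24+\frac2{2q}\Bigr)=2v-\frac{|G|}2=4-2f .
\]
Hence $\Sigma$ has genus $f-1$.

\medskip\noindent{\em The period.}
The map $N$ is $G$-equivariant and $\Re Q$ is $G$-invariant, so $\Re\Phi$ is
$G$-equivariant by (\ref{hopf}). Let $X$ be a primitive of $\Re\Phi$ on
$\Delta\setminus\{1\}$. Since $\rho_j$ fixes $\alpha_j$ pointwise, $X$ maps
$\alpha_j$ into a plane parallel to its mirror. The three mirrors have
independent normals, so after a translation $X$ maps
$\alpha_1,\alpha_2,\alpha_4$ into their mirrors. The same holds for $\alpha_3$
if $X_2(i)=X_2(0)$. In that case $X(\gamma,z)=\gamma X(z)$ is a well-defined
primitive of $\Re\Phi$ on $\Sigma$ minus the poles, and Lemmas \ref{weier} and
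\ref{full} give the theorem.

For any $s\in[0,1]$ and $0\le y<1$, write $g(iy)=ir(y)$. Then $r'>0$, and
along $\alpha_4$ we have $\eta=im\,dy$, where $m(y)=R(iy)/r'(y)>0$. Put
\[
P(s)=\int_0^1(1-r^2)\,m\,dy,\qquad L(s)=\int_0^1(1+r^2)\,m\,dy .
\]
For $0<s<1$ we have $P(s)=X_2(0)-X_2(i)$, and $L(s)$ is the length of
$X(\alpha_4)$. It remains to find a zero of $P$ in $(0,1)$.

\medskip\noindent{\em Claim 1:} $\tau$ and $\delta$ are continuous in
$s\in[0,1]$, and so are $r$ and $m$, locally uniformly for $y\in[0,1)$.

\smallskip\noindent{\em Proof of claim.}
Theorem \ref{kernel} shows that $g_s$ is continuous in $s$, so we need only
consider $\tau$ and $\delta$. Let $u_s$ be the bounded harmonic function on
$W_s$ with boundary values $1$ on the banks of $K_s$ that face $W_1$, and $0$
elsewhere. The mean value property of $u_s\circ g_s$ gives
$u_s(0)=2\tau/\pi$. For $s<s'$, the function $|u_{s'}-u_s|$ is at most $1$ on
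$W_{s'}$, and it tends to $0$ at all but finitely many boundary points outside
$K_{s'}\setminus K_s$.

Fix $s_0$, and let $H>0$ be the sum of the Green's functions of
$\C\setminus[2b,\infty)$ with poles at $\pm\sigma(s_0)$ and
$\pm\overline{\sigma(s_0)}$. Given $\epsilon>0$, we have $\epsilon H\ge1$ on
$K_{s'}\setminus K_s$ when $s$ and $s'$ are near $s_0$. Theorem \ref{max} then
gives $|u_{s'}(0)-u_s(0)|\le\epsilon H(0)$. So $\tau$ is continuous. For
$\delta$, use the boundary value $1$ on both banks.

\medskip\noindent{\em Claim 2:} $P$ is finite and continuous on $(0,1]$.

\smallskip\noindent{\em Proof of claim.}
We first compute $L$ by the usual balancing of flux. Let
\[
h=\frac{b-g}{1+bg},\qquad
\omega=\frac{Q}{dh/h}=-\frac{(b-g)(1+bg)}{1+b^2}\,\eta .
\]
In the coordinate $h$, the great circles through $b$ and $-1/b$ are lines
through $0$. So $dh/h$, and with it $\omega$, is real along
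$\partial\Delta\setminus\alpha_4$. Along $\alpha_4$,
\[
\Im\omega=-\frac b{1+b^2}\,(1+r^2)\,m\,dy .
\]
At $z=1$ the form $dh/h$ has a simple pole of residue $2/q$. By (\ref{Q}),
$\omega$ has a simple pole there, of residue $q\sin^2\tau/(8\sin^2\delta)$.
If $s<1$, then $\omega$ has no other singularity in $\Delta$, because $Q$ and
$dh/h$ both have a simple zero at $e^{i\tau}$ and a simple pole at
$e^{i\delta}$. If $s=1$, the only other singularity is at $i$, where the image
angle $\pi-\frac\pi p$ gives the integrable bound
$\omega/dz=O(|z-i|^{2/p-1})$. Apply Cauchy's theorem to $\Delta$, indented at
its right-angled corner $z=1$, and take imaginary parts. The result is
\[
\frac b{1+b^2}\,L(s)=\frac\pi2\cdot\frac{q\sin^2\tau}{8\sin^2\delta}
\qquad(0<s\le1).
\]
By Claim 1, $L$ is finite and continuous on $(0,1]$. By Claim 1 and Fatou's
lemma, $L+P=2\int m\,dy$ and $L-P=2\int r^2m\,dy$ are lower semicontinuous.
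Hence so are both $P$ and $-P$, which proves the claim.

\medskip\noindent{\em The change of sign.}
For $s=1$ we have $0\le r<\varphi\le1$, and so $P(1)>0$.

For $s=0$ we have $g=2bz/(1+z^2)$ and $Q=dz^2/(1-z^2)^2$. The substitution
$x=r/b=2y/(1-y^2)$ gives
\[
P(0)=\frac1{4b}\int_0^\infty\frac{1-b^2x^2}{(1+x^2)^2}\,dx
=\frac{\pi(1-b^2)}{16\,b}<0 .
\]
Choose $y_0<1$ such that, for $s=0$, both $r(y_0)>1$ and
$\int_0^{y_0}(1-r^2)\,m\,dy<0$. By Claim 1 these inequalities persist for
small $s>0$. Since $r$ is increasing, the integrand is then negative on
$(y_0,1)$, and so $P(s)<0$. By Claim 2 and the intermediate value theorem,
$P$ has a zero in $(0,1)$.
\end{proof}

\begin{remark}
This argument also proves Theorem \ref{noid}. Regard the regular $n$-gon as a
solid with two faces, so that $p=v=n$ and $q=f=2$. Then $\varphi=1$ and
$b=\cot\frac\pi{2n}$, and the proof applies without change. The condition
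$b>1$, which makes $P(0)$ negative, is exactly the condition $n\ge3$.
\end{remark}

\end{document}
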